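# Overlap coincidence implies simultaneous coincidence: a proof by following one tile

Claude

*Autonomous unpublished manuscript*

**Abstract.** Akiyama and Lee proved that overlap coincidence of a self-affine tiling implies strong, and even simultaneous, coincidence, provided that the reference points are admissible and their differences lie in the group generated by the eventual return vectors. Their proof uses algebraic coincidence, a density criterion, uniform patch frequencies and van Hove sequences. We prove the theorem from the definitions, by one finite induction that follows a single tile. The proof uses no cited result and no measure, and it gives an explicit level at which the coincidence occurs.

## 1. The theorem

### Tilings

Fix prototiles $T_1,\dots,T_m$. The prototile $T_i$ consists of the colour $i$ and a nonempty compact set $\operatorname{supp}T_i\subset\mathbb R^d$ that is the closure of its interior. A *tile* is a translate of a prototile. Two tiles *overlap* if the interiors of their supports meet. A *tiling* is a set of tiles whose supports cover $\mathbb R^d$ and in which distinct tiles do not overlap. The intersection of two sets of tiles always means the set of tiles they have in common.

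Let $Q$ be a real $d\times d$ matrix whose eigenvalues all have modulus greater than $1$. A *substitution* $\Omega$ assigns to each tile $S$ a finite set $\Omega(S)$ of pairwise non-overlapping tiles, whose supports have union $Q\operatorname{supp}S$, in such a way that $\Omega(S+x)=\Omega(S)+Qx$. It acts on sets of tiles by taking unions.

Throughout, $\mathcal T$ is a tiling in which every colour occurs and which satisfies $\Omega(\mathcal T)=\mathcal T$. Thus
$$\Omega^n(\mathcal T-x)=\mathcal T-Q^nx\qquad(x\in\mathbb R^d,\ n\ge 0).\tag{1}$$

The sets of *return vectors* and *eventual return vectors* are
$$\Xi=\{y\in\mathbb R^d:\ \mathcal T\cap(\mathcal T-y)\neq\emptyset\},\qquad G=\bigcup_{n\ge0}Q^{-n}\Xi .$$
Both are symmetric about $0$. Applying $\Omega$ to a common tile of $\mathcal T$ and $\mathcal T-y$ shows that $Q\Xi\subset\Xi$. We write $\langle G\rangle$ for the additive group generated by $G$.

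### Coincidences

The tiling $\mathcal T$ has *overlap coincidence* if there is $\ell\ge1$ such that $\Omega^\ell(S)\cap\Omega^\ell(S')\ne\emptyset$ whenever $y\in\Xi$ and $S\in\mathcal T$ overlaps $S'\in\mathcal T-y$. Translating both tiles, we can write this as follows.

> **(OC)** If $x'-x\in\Xi$ and $S\in\mathcal T-x$ overlaps $S'\in\mathcal T-x'$, then $\Omega^\ell(S)$ and $\Omega^\ell(S')$ have a common tile.

Choose *reference points* $c_1,\dots,c_m\in\mathbb R^d$ and put
$$P_i=T_i-c_i,\qquad \Lambda_i=\{v:\ P_i+v\in\mathcal T\},\qquad \Lambda=\bigcup_{i=1}^m\Lambda_i .$$
The reference points are *admissible* if $\bigcap_i\operatorname{supp}P_i$ has nonempty interior.

*Strong coincidence* means that for all $i,j$ there is $L\ge1$ with $\Omega^L(P_i)\cap\Omega^L(P_j)\ne\emptyset$. *Simultaneous coincidence* means that there is $L\ge 1$ with $\bigcap_{i=1}^m\Omega^L(P_i)\ne\emptyset$.

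**Theorem.** *Suppose that $\mathcal T$ has overlap coincidence, that the reference points are admissible, and that $\Lambda-\Lambda\subset\langle G\rangle$. Then simultaneous coincidence holds, and hence so does strong coincidence.*

This contains the main theorem of Akiyama and Lee [2, Theorem 4.1 of the arXiv version]. They assume in addition that $\Omega$ is primitive, that $\mathcal T$ is repetitive and of finite local complexity, and that $\Xi$ is a Meyer set. They also define the eventual return vectors using one set $\Lambda_i-\Lambda_i$ in place of $\Xi$. Since $\Xi=\bigcup_i(\Lambda_i-\Lambda_i)$, their hypothesis on $\Lambda-\Lambda$ implies ours.

In particular, the hypothesis on $\Lambda-\Lambda$ holds when the *height group* $\langle\Lambda-\Lambda\rangle/\langle\Xi\rangle$ is trivial. This case is [2, Corollary 4.2].

## 2. Earlier proofs, and what is new

**The density proof.** Overlap coincidence was introduced by Solomyak [8] as a criterion for pure discrete spectrum. The proof of the theorem in [2] has four steps.

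1. By a theorem of Lee [6], overlap coincidence implies *algebraic coincidence*, and so $G$ is a group. Lee's proof uses the Meyer property and a volume estimate.
2. By [8], for $\alpha\in G$ the density of $\mathcal T\cap(\mathcal T-Q^n\alpha)$ tends to $1$.
3. Uniform patch frequencies [7] are used to transfer this statement to van Hove sequences made from inflated tiles and their intersections.
4. A union bound on volumes produces a tile common to all $m$ supertiles.

Akiyama [1] later proved a partial converse, quoting [2] for the forward implication.

**The topological route.** Akiyama and Lee remark that their theorem can also be derived from results on pure discrete spectrum, such as those of Barge, Štimac and Williams [4]. That paper studies the set of points at which two tilings eventually coincide under substitution. For Pisot family tilings with pure discrete spectrum, it shows that this set is dense for $\mathcal T$ and $\mathcal T-v$ exactly when $v\in G$. The proof uses the maximal equicontinuous factor.

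The same paper observes that these sets are open, so that dense eventual coincidence is an equivalence relation. It also observes that they are dense when all overlaps lead to coincidence. Barge [3] intersects such open dense sets to pass from a set of translations to the group it generates.

These observations can be assembled into a proof of the theorem without measure or spectral theory. One introduces the coincidence sets, proves that they are open and dense, checks transitivity and compatibility with translation, and finally meets the set $\bigcap_i\operatorname{supp}P_i$. I have not seen this written out, but it is the simplest proof I can extract from the literature, and it is the closest relative of the one below.

**What is new.** The contribution of this note is the proof in Section 3. It needs none of steps 1–4, and none of the coincidence sets or their properties.

In the topological route, checking density for just one pair of tilings already requires the following move: inflate an open set until it contains a tile, take an overlapping tile, and apply (OC). Our point is that the output of this move is again a tile, to which (OC) can be applied at once. Repeating this along a walk with steps in $G$ is the whole proof. The walk also removes any need to know that $G$ is a group.

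The idea of merging one pair at a time is borrowed from Černý's criterion [5], which says that a finite automaton is synchronizing if every pair of states can be merged.

The proof has three further benefits.

- It uses neither primitivity, repetitivity, finite local complexity nor the Meyer property. (Given the first three, the Meyer property is known to follow from overlap coincidence by spectral theory [6].)
- It gives an explicit coincidence level (Remark 1).
- The results of step 1, which were inputs in [2], become short consequences (Section 4).

## 3. The proof

**Lemma.** *Suppose that $\mathcal T$ has overlap coincidence. Let $F\subset\mathbb R^d$ be a nonempty finite set with $F-F\subset\langle G\rangle$, and let $W\subset\mathbb R^d$ have nonempty interior. Then, for some $L\ge1$, the tilings $\mathcal T-Q^Lx$ with $x\in F$ have a common tile whose support lies in $Q^LW$.*

*Proof.* Since $G=-G$, every element of $\langle G\rangle$ is a finite sum of elements of $G$. So there is a walk $x_0,x_1,\dots,x_r$ that visits every point of $F$ and has all its steps $x_{k+1}-x_k$ in $G$.

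Let $D$ be the largest diameter of a prototile. Choose $N\ge1$ such that

- $Q^n(x_{k+1}-x_k)\in\Xi$ for all $k<r$ and all $n\ge N$;
- $Q^NW$ contains a closed ball of radius $D$.

Every large $N$ works, because $Q\Xi\subset\Xi$ and $Q^{-N}\to0$.

We prove the following by induction on $k=0,\dots,r$.

> For $n=N+k\ell$, the tilings $\mathcal T-Q^nx_0,\ \dots,\ \mathcal T-Q^nx_k$ have a common tile $S_k$ with support in $Q^nW$.

For $S_0$, take a tile of $\mathcal T-Q^Nx_0$ that contains the centre of the ball.

Suppose that $S_k$ is given, with $k<r$. Take a tile $S'\in\mathcal T-Q^nx_{k+1}$ that contains an interior point of $S_k$. Since $\operatorname{supp}S'$ is the closure of its interior, $S'$ overlaps $S_k$. As $S_k\in\mathcal T-Q^nx_k$ and $Q^n(x_{k+1}-x_k)\in\Xi$, condition (OC) gives a tile
$$S_{k+1}\in\Omega^\ell(S_k)\cap\Omega^\ell(S').$$
Because $S_{k+1}\in\Omega^\ell(S_k)$, its support lies in $Q^{n+\ell}W$, and by (1) it belongs to $\mathcal T-Q^{n+\ell}x_j$ for every $j\le k$. Because $S_{k+1}\in\Omega^\ell(S')$, it also belongs to $\mathcal T-Q^{n+\ell}x_{k+1}$.

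This completes the induction. The case $k=r$ gives the lemma, with $L=N+r\ell$. ∎

**Proof of the Theorem.** Pick $v_i\in\Lambda_i$ for each $i$, so that $P_i\in\mathcal T-v_i$. Apply the Lemma to $F=\{v_1,\dots,v_m\}$ and $W=\bigcap_i\operatorname{supp}P_i$, and let $S$ be the resulting common tile.

Fix $i$. By (1), $S\in\Omega^L(P)$ for some tile $P\in\mathcal T-v_i$. The supports of $P$ and $P_i$ both contain $Q^{-L}\operatorname{supp}S$. So $P$ and $P_i$ are overlapping tiles of the same tiling, and therefore $P=P_i$. Hence $S\in\Omega^L(P_i)$ for every $i$. ∎

**Remark 1.** Simultaneous coincidence occurs at level $L=N+r\ell$. Here $r$ is the length of any walk with steps in $G$ that meets every $\Lambda_i$, the number $N$ is chosen as in the proof of the Lemma, and $\ell$ is the constant in (OC).

**Remark 2.** The same proof works if $\ell$ is allowed to depend on the overlap. Condition (OC) is used exactly $r$ times, and one obtains $L=N+\ell_1+\dots+\ell_r$.

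## 4. Two by-products

The proof of the Theorem is complete. This section shows that the Lemma also recovers the two facts with which the proof in [2] begins. For self-affine tilings, part (a) below is observed in [2], and part (b) is due to Lee [6]. The reduction to finitely many patches in (b) is Lee's, and the Lemma replaces the volume estimate used there.

**Corollary.** *Suppose that $\mathcal T$ has overlap coincidence. Then:*

*(a) $G$ is a group.*

*(b) Algebraic coincidence holds: there are $L\ge1$, $i\le m$ and $\xi\in\Lambda_i$ such that $\xi+Q^L\Xi\subset\Lambda_i$.*

*Proof.* (a) Let $g\in\langle G\rangle$. The Lemma with $F=\{0,g\}$ and $W=\mathbb R^d$ gives $\mathcal T\cap(\mathcal T-Q^Lg)\neq\emptyset$. Thus $g\in G$.

(b) Fix a tile $R\in\mathcal T$. For $y\in\Xi$, let $\mathcal P_y$ be the set of tiles of $\mathcal T-y$ that overlap $R$. If $T_j+u\in\mathcal P_y$, then by (OC) the vector $Q^\ell u$ translates a tile of $\Omega^\ell(T_j)$ onto a tile of $\Omega^\ell(R)$. This confines $(j,u)$ to a finite set independent of $y$. So there are only finitely many distinct sets $\mathcal P_y$, and we can choose a finite $F\subset\Xi$ that represents them all.

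Apply the Lemma to $F$ and $W=\operatorname{supp}R$, and let $S$ be the common tile. For $y\in F$ we have $S\in\Omega^L(P)$ for some $P\in\mathcal T-y$. This tile $P$ overlaps $R$, since both supports contain $Q^{-L}\operatorname{supp}S$. Hence $S\in\Omega^L(\mathcal P_y)$ for all $y\in F$, and therefore for all $y\in\Xi$.

By (1), $S+Q^Ly\in\mathcal T$ for all $y\in\Xi$. Writing $S=P_i+\xi$, we obtain $\xi+Q^L\Xi\subset\Lambda_i$. Finally, $\xi\in\Lambda_i$ because $0\in\Xi$. ∎
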